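\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[The cohomology ring of the real moduli space]{A short computation of the cohomology ring of the real moduli space of stable curves of genus $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

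Let $M_n$ be the set of real points of $\overline{M_{0,n}}$, the moduli space of stable curves of genus $0$ with $n\ge3$ marked points \cite{Kn}. It is a closed manifold of dimension $n-3$, tiled by associahedra \cite{Dev} and aspherical \cite{DJS}. Its rational cohomology ring was determined by Etingof, Henriques, Kamnitzer and Rains \cite{EHKR}. The purpose of this paper is to give a short proof of their theorem, using only the description of the points of $M_n$ and textbook algebraic topology.

\subsection{The cohomology of $M_n$}
The theorem states that $H^*(M_n,\QQ)$ is generated by the classes pulled back from the circle $M_4$, subject to explicit linear and quadratic relations, and that its Poincar\'e polynomial is
\[
P_n(t)=\prod_{0\le k<(n-3)/2}\big(1+(n-3-2k)^2t\big).
\]
Our proof gives at the same time the refinements at the prime $2$ obtained in \cite{EHKR}. A supplementary argument gives the absence of odd torsion, which is due to Rains \cite{R}, and hence the presentation over $\ZZ$. We do not treat the results of \cite{EHKR} on operads and Lie algebras.

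\subsection{Earlier proofs}
The original proof bounds the Betti numbers from both sides. The upper bound comes from the Bockstein on mod $2$ cohomology. It uses Keel's presentation of the cohomology of the complex points \cite{Keel}, a Gr\"obner basis for that ring, a theorem of Krasnov comparing real and complex points, and the Cohen--Macaulay property and homology of the poset of odd partitions. The lower bound comes from a triangular pairing with homology classes built from the operad structure.

Rains \cite{R} computed the homology of all real De Concini--Procesi models in terms of poset cohomology. He constructs a chain map from a family of cell structures, and studies it by blow-up sequences away from $2$ and by a separate argument modulo $4$. Liu and Peng \cite{LP} recently gave a motivic, chain-level refinement of this computation. Khoroshkin and Willwacher \cite{KW} obtained another proof over $\QQ$ from Koszul duality for operads.

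\subsection{Relation to the present proof}
The closest earlier work is \cite{EHKR} itself. From it we take the basic forests, the arguments that count them and show that they span, and the idea of computing the Bockstein cohomology by filtering by powers of one class $h$. The classes $h_B$ used below, and additive bases made from them, appear in \cite{Si} and \cite{EHKR}. All that we need of this is proved here.

The simplification comes from three changes.
\begin{enumerate}
\item The mod $2$ cohomology is read off from the fibres of Kapranov's map to projective space, in the manner of Totaro's treatment of configuration spaces \cite{To}. No presentation of this ring is needed, and the complex points do not appear.
\item The Bockstein complex is quasi-isomorphic to a quotient of two free $\FF_2[h]$-modules. The submodule is a tensor product of two complexes, one acyclic for odd $n$ and the other for even $n$. This replaces the poset homology.
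\item The resulting basis of the Bockstein cohomology consists of reductions of integral classes. A standard argument then makes the lower bound, and with it the operad, unnecessary.
\end{enumerate}

\subsection{Organization}
The theorems are stated in Section 2. Section 3 contains the combinatorics, and Section 4 computes the Bockstein cohomology. Section 5 deduces the main theorem and its $2$-adic form. Section 6, on odd torsion, is not needed for these results.

\section{The cohomology ring}

\subsection{The algebra $\Lambda_n$}

\begin{definition}[\cite{EHKR}]
Take degree one symbols $\omega_{ijkl}$, alternating in four distinct indices from $\{1,\dots,n\}$. The ring $\Lambda_n$ is the quotient of the exterior algebra over $\ZZ$ on these symbols by the relations
\begin{gather}
\omega_{ijkl}+\omega_{jklm}+\omega_{klmi}+\omega_{lmij}+\omega_{mijk}=0,\label{om1}\\
\omega_{ijkl}\,\omega_{ijkm}=0,\label{om2}\\
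\omega_{ijkl}\,\omega_{lmpi}+\omega_{klmp}\,\omega_{pijk}+\omega_{mpij}\,\omega_{jklm}=0,\label{om3}
\end{gather}
in which different letters denote different indices.
\end{definition}

\subsection{The real moduli space}
A point of $M_n$ is an isomorphism class of trees of real projective lines carrying $n$ distinct labeled smooth points, with at least three special points (labeled points or nodes) on each line. Forgetting some labels and contracting the lines that become unstable defines continuous maps $M_n\to M_m$, compatible with composition.

The cross-ratio identifies $M_4$ with $\RR\PP^1$. Fix a generator of $H^1(M_4,\ZZ)$, and let $\omega_{ijkl}\in H^1(M_n,\ZZ)$ be its pullback under the map that keeps the points $i,j,k,l$, in this order. These classes have square zero. They are alternating in their indices, since a transposition acts on the cross-ratio by one of the orientation-reversing maps $\lambda\mapsto 1/\lambda$, $1-\lambda$, $\lambda/(\lambda-1)$.

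\subsection{Statement of the theorems}
The main theorem is the following.

\begin{theorem}[\cite{EHKR}]\label{main}
The assignment $\omega_{ijkl}\mapsto\omega_{ijkl}$ defines an isomorphism of algebras
\[
f_n^{\QQ}:\Lambda_n\otimes\QQ\longrightarrow H^*(M_n,\QQ).
\]
The ring $\Lambda_n$ is a free $\ZZ$-module with Poincar\'e polynomial $P_n(t)$.
\end{theorem}

Write $\ZZ_2$ for the $2$-adic integers, and $A\langle2\rangle$ for the subgroup of an abelian group $A$ killed by $2$.

\begin{theorem}[\cite{EHKR}]\label{two}
The group $H^*(M_n,\ZZ)$ has no element of order $4$, and the same assignment defines an isomorphism
\[
f_n^{\ZZ_2}:\Lambda_n\otimes\ZZ_2\longrightarrow H^*(M_n,\ZZ_2)/H^*(M_n,\ZZ_2)\langle2\rangle.
\]
\end{theorem}

\begin{theorem}[\cite{R}, \cite{EHKR}]\label{odd}
The group $H^*(M_n,\ZZ)$ has no odd torsion, and the same assignment defines an isomorphism
\[
f_n^{\ZZ}:\Lambda_n\longrightarrow H^*(M_n,\ZZ)/H^*(M_n,\ZZ)\langle2\rangle.
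\]
\end{theorem}

\subsection{A word on the proofs}
We show that certain monomials span $\Lambda_n$ (Proposition \ref{span}) and form a basis of the Bockstein cohomology of $M_n$ (Theorem \ref{bock}). Theorems \ref{main} and \ref{two} follow quickly from these two statements. Besides the K\"unneth formula, we use three standard tools.
\begin{itemize}
\item For a proper map $p:Y\to Z$ of locally compact Hausdorff spaces and a field $\Bbbk$, the stalk of $R^jp_*\Bbbk$ at $z$ is $H^j(p^{-1}(z),\Bbbk)$. There is a natural Leray spectral sequence $H^i_c(Z,R^jp_*\Bbbk)\Rightarrow H_c^{i+j}(Y,\Bbbk)$, compatible with cup and cross products \cite[Ch.~IV]{Br}.
\item If a sum of real line bundles has a nowhere vanishing section, the product of their first Stiefel--Whitney classes is zero \cite[\S4]{MS}.
\item The Bockstein $\beta$ of $0\to\ZZ/2\to\ZZ/4\to\ZZ/2\to0$ is a natural derivation of mod $2$ cohomology with $\beta^2=0$. It kills reductions of integral classes, and $\beta x=x^2$ if $\deg x=1$ \cite[\S3.E, \S4.L]{Hat}.
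\end{itemize}

\section{Basic forests and the algebra $\Lambda_n$}

\subsection{Basic forests}
Let $S$ be a finite totally ordered set. A \emph{triangle} is a three-element subset of $S$. For a set $G$ of triangles, let $\pi(G)$ be the finest partition of $S$ in which every triangle of $G$ lies in a block. We call its blocks the \emph{components} of $G$ and denote their number by $c(G)$.

\begin{definition}[\cite{EHKR}]
The only \emph{basic tree} on a one-element set is the empty set of triangles. Let $B$ be a larger set, with two smallest elements $a<b$. A basic tree on $B$ consists of a triangle $\{a,b,k\}$ together with basic trees on the blocks of a partition $B=B_a\sqcup B_b\sqcup B_k$, where $a\in B_a$, $b\in B_b$, $k\in B_k$. A \emph{basic forest} on $S$ is a union of basic trees on the blocks of a partition of $S$.
\end{definition}

By induction, a basic tree on $B$ has one component and $(|B|-1)/2$ triangles. So $|B|$ is odd, and every basic forest $F$ on $S$ satisfies
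\begin{equation}\label{cF}
c(F)=|S|-2|F|.
\end{equation}
If $a<b$ are the two smallest elements of $S$, the definition lists the basic forests on $S$, each exactly once, as
\begin{equation}\label{list}
T_a\cup T_b\cup F'\qquad\text{and}\qquad T_a\cup T_b\cup F'\cup\{\{a,b,k\}\}.
\end{equation}
Here $S=B_a\sqcup B_b\sqcup S'$, the sets $T_a,T_b$ are basic trees on $B_a\ni a$ and $B_b\ni b$, the set $F'$ is a basic forest on $S'$, and $k\in S'$ is arbitrary.

Every subset of a basic forest is a basic forest. Indeed, by induction on $|S|$, a subset of $T_a\cup T_b\cup F'$ is a basic forest. In it $a,b,k$ lie in three different components, so it stays basic when $\{a,b,k\}$ is added.

\begin{lemma}\label{count}
If $|S|=n-1$, then $\sum_F t^{|F|}=P_n(t)$, the sum being over the basic forests on $S$.
\end{lemma}

\begin{proof}
Let $y(u)$ be the exponential generating function of basic trees, with weight $t$ for each triangle. The definition says that $y''=tu\,(y')^3$, where the factor $u$ accounts for the vertex $k$. Since $y'(0)=1$, we get $y'=(1-tu^2)^{-1/2}$. The generating function of basic forests is $Y=e^y=\sum p_mu^m/m!$, and it satisfies
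\[
(1-tu^2)Y''=tuY'+Y.
\]
Thus $p_{m+2}=(1+m^2t)p_m$ and $p_0=p_1=1$, which gives $p_{n-1}=P_n(t)$.
\end{proof}

\subsection{The complex of basic forests}
The basic forests on $S$ are the faces of a simplicial complex whose vertices are triangles. Let $C(S)$ be its augmented chain complex over $\ZZ$. It has a basis of basic forests, including the empty one, and $\partial F=\sum_{\tau\in F}\pm(F\setminus\tau)$. The next lemma is obtained in \cite[\S4]{EHKR} from poset homology; here is a direct proof.

\begin{lemma}\label{acyclic}
If $|S|$ is odd and at least $3$, then $C(S)$ is acyclic, with any coefficients.
\end{lemma}

\begin{proof}
Filter $C(S)$ by the number $|T_a|+|T_b|$ in \eqref{list}. Deleting a triangle of $T_a\cup T_b$ lowers this number, and deleting any other triangle leaves $T_a$ and $T_b$ unchanged. So the associated graded complex is a direct sum, over the pairs $(T_a,T_b)$, of shifts of
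\[
C(S')\otimes\big(\ZZ^{S'}\xrightarrow{\ \mathrm{sum}\ }\ZZ\big),
\]
where the second factor records the triangle $\{a,b,k\}$ or its absence. The number $|S'|$ is odd. If it is $1$, the second factor is acyclic. Otherwise the first factor is acyclic by induction. All the groups are free, so acyclicity passes to tensor products and to other coefficients.
\end{proof}

\subsection{Spanning the algebra $\Lambda_n$}
Let $S=\{1,\dots,n-1\}$ and $\nu_{ijk}=\omega_{ijkn}$. For a triangle $\tau=\{i<j<k\}$ put $\nu_\tau=\nu_{ijk}$. For a set $G$ of triangles put $\nu_G=\prod_{\tau\in G}\nu_\tau$, in lexicographic order. We call $\nu_F$ a \emph{basic monomial} if $F$ is a basic forest. Relations \eqref{om1} and \eqref{om2} give
\begin{gather}
\omega_{ijkl}=\nu_{ijk}-(\nu_{ijl}+\nu_{jkl}+\nu_{kil}),\label{lin}\\
\nu_\tau\nu_{\tau'}=0\quad\text{if }|\tau\cap\tau'|\ge2.\label{zero}
\end{gather}
For distinct $i,j,k,l,m\in S$, set
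\[
R(i,j,k,l,m)=\nu_{ijk}\nu_{klm}+\nu_{jkl}\nu_{lmi}+\nu_{klm}\nu_{mij}+\nu_{lmi}\nu_{ijk}+\nu_{mij}\nu_{jkl}.
\]

\begin{lemma}\label{pent}
Suppose that alternating, anticommuting elements $\omega_{ijkl}$ of square zero satisfy \eqref{om1} and \eqref{om2}. Then the left side of \eqref{om3}, for $p=n$, equals $R(i,j,k,l,m)$, and $2R(i,j,k,l,m)=0$.
\end{lemma}

\begin{proof}
That left side is $-\omega_{ijkl}\nu_{lmi}-\nu_{klm}\nu_{ijk}+\nu_{mij}\omega_{jklm}$. By \eqref{lin} and \eqref{zero} it equals
\[
-(\nu_{ijk}-\nu_{jkl})\nu_{lmi}-\nu_{klm}\nu_{ijk}+\nu_{mij}(\nu_{jkl}-\nu_{klm})=R(i,j,k,l,m).
\]
In the sum $R(i,j,k,l,m)+R(i,j,k,m,l)$, the two first terms cancel and so do the two fourth terms. The six terms that remain are those not killed by \eqref{zero} in
\[
(\nu_{jli}+\nu_{lmi}+\nu_{mji})(\nu_{jlk}+\nu_{lmk}+\nu_{mjk})=\omega_{jlmi}\,\omega_{jlmk}=0.
\]
So $R$ changes sign when its last two arguments are exchanged. It is also cyclically invariant, and hence alternating. Reversing five arguments is an even permutation, but the formula for $R$ shows that it changes the sign of $R$. Hence $2R=0$.
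\end{proof}

\begin{proposition}\label{span}
The basic monomials span $\Lambda_n$ over $\ZZ$.
\end{proposition}

\begin{proof}
The monomials $\nu_G$ span by \eqref{lin}, and $R=0$ in $\Lambda_n$ by Lemma \ref{pent}. Call $\nu_G$ and $\nu_{G'}$ \emph{similar} if $|G|=|G'|$ and $\pi(G)=\pi(G')$.

We first claim that if $a\ne b$ lie in one component of $G$, then $\nu_G$ is a combination of similar monomials, each with a triangle containing both $a$ and $b$. Take a shortest chain of triangles $\tau_1,\dots,\tau_r$ of $G$ leading from $a$ to $b$, and suppose that $r\ge2$ and $\nu_G\ne0$. By \eqref{zero}, $\nu_{\tau_1}\nu_{\tau_2}=\pm\nu_{ijk}\nu_{klm}$ with five distinct indices. We may name them so that $i=a$, and $m\in\tau_3$ (or $m=b$, if $r=2$). Each of the other four terms of $R(i,j,k,l,m)$ connects the same five vertices and has a triangle containing $i$ and $m$. So the relation $R=0$ expresses $\nu_G$ through similar monomials with shorter chains, and the claim follows by induction on $r$.

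Now we show, by induction on $|G|$, that $\nu_G$ is a combination of similar basic monomials. Treating the components separately, we may assume that $G\ne\emptyset$ and that all its triangles lie in one component $B$. Let $a<b$ be the two smallest elements of $B$. By the claim we may assume that $G=G'\sqcup\{\{a,b,k\}\}$. If two of $a,b,k$ lie in one component of $G'$, the claim applied to $G'$, together with \eqref{zero}, gives $\nu_G=0$. Otherwise $G'$ divides $B$ into three components, containing $a$, $b$ and $k$ respectively. By induction we may take $G'$ to be basic, and then $G$ is basic.
\end{proof}

\section{The Bockstein cohomology}

For a finite ordered set $S$ with $|S|\ge2$, let $M(S)$ be the real moduli space with labels $S\sqcup\{\infty\}$. For $|S|=1$ let $M(S)$ be a point. Thus $M_n=M(\{1,\dots,n-1\})$, with $\infty=n$. We have integral classes $\nu_{ijk}=\omega_{ijk\infty}$ and monomials $\nu_G$ on $M(S)$, and we use the same symbols for their images with other coefficients.

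\subsection{Kapranov's map}
Let $V(S)$ be the space of real functions on $S$ modulo constants, and let $\PP(S)$ be its projectivization. For a partition $\pi$ of $S$ into $|\pi|$ blocks, the functions constant on each block form a subspace $V_\pi$ of dimension $|\pi|-1$. Its projectivization $\PP_\pi$ has dimension $|\pi|-2$.

Let $|S|\ge2$ and $C\in M(S)$. The component of $C$ through $\infty$, with $\infty$ removed, is an affine line. Each $s\in S$ gives a point $x(s)$ of this line: either the point labeled $s$, or the node leading to it. By stability $x$ is not constant, so we obtain a map
\[
p_S:M(S)\to\PP(S),\qquad C\mapsto[x].
\]
It is continuous, being the map on real points of Kapranov's morphism \cite{Kap}; see also \cite[\S2]{R}. For $B\subset S$ with $|B|\ge2$, we also write $p_B$ for the composite $M(S)\to M(B)\to\PP(B)$. Two properties are visible on curves.

\begin{itemize}
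\item[(K1)] \emph{If $p_S(C)=[x]$ and $x|_B$ is not constant, then $p_B(C)=[x|_B]$.} Indeed, the component through $\infty$ stays stable when the labels in $S\setminus B$ are forgotten.
\item[(K2)] \emph{If $\sigma$ is the partition of $S$ into level sets of $x$, the forgetful maps identify $p_S^{-1}([x])$ with $\prod_{B\in\sigma}M(B)$.} Indeed, $[x]$ determines the component through $\infty$ with its special points. For each $B\in\sigma$ with $|B|\ge2$, an arbitrary stable curve labeled by $B$ and a node is attached to it. This gives a continuous bijection of compact Hausdorff spaces.
\end{itemize}

Let $L_B$ be the pullback by $p_B$ of the tautological line bundle, and put $h_B=w_1(L_B)$ and $h=h_S$. By (K1), restriction of functions maps $L_S$ into $L_B$. For a triangle $\tau$, the map $M(\tau)\to\PP(\tau)$ is a homeomorphism of circles, so $h_\tau=\nu_\tau$ modulo $2$.

\begin{lemma}\label{sw}
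For every set $F$ of triangles, we have in $H^*(M(S),\FF_2)$
\[
h^{c(F)-1}\prod_{\tau\in F}(h+\nu_\tau)=0.
\]
\end{lemma}

\begin{proof}
Let $S_0\subset S$ contain one element of each component of $F$. A function that is constant on $S_0$ and on each $\tau\in F$ is constant. Hence restriction gives an injective bundle map $L_S\to V(S_0)\oplus\bigoplus_{\tau\in F}L_\tau$, where $V(S_0)$ is a trivial bundle of rank $c(F)-1$. This is a nowhere vanishing section of $(L_S^*)^{\oplus(c(F)-1)}\oplus\bigoplus_\tau L_S^*\otimes L_\tau$.
\end{proof}

When the triangles are disjoint, this is the analogue of a relation in \cite[Lemma 5.4]{EHKR}.

\subsection{Cohomology modulo $2$}
Let $A(S)=H^*(M(S),\FF_2)$. Put $A[S]=h_SA(S)$ if $|S|\ge2$, and $A[S]=\FF_2$ if $|S|=1$. For a partition $\pi$ of $S$, put $A[\pi]=\bigotimes_{B\in\pi}A[B]$. Pulling back by the forgetful maps and multiplying gives a map $A[\pi]\to A(S)$. Since $\beta h_B=h_B^2$, these spaces are complexes under $\beta$, and the maps are chain maps.

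\begin{proposition}\label{leray}
Let $|S|\ge2$. For each $i\ge0$, multiplication by $h^i$ induces an isomorphism of complexes
\begin{equation}\label{gr}
\bigoplus_{|\pi|\ge i+2}A[\pi]\ \xrightarrow{\ \sim\ }\ h^iA(S)/h^{i+1}A(S).
\end{equation}
In particular, taking $i=0$, we have $A(S)=\bigoplus_\pi A[\pi]$, the sum being over all partitions of $S$.
\end{proposition}

\begin{proof}
We use induction on $|S|$, noting that the last assertion is trivial for a one-element set. Let $\cH=\bigoplus_jR^j(p_S)_*\FF_2$. An element of $A[\pi]$, with $|\pi|\ge2$, gives a class on $M(S)$, and hence a global section of $\cH$. This section vanishes outside $\PP_\pi$. For if $[x]\notin\PP_\pi$, then $x$ is nonconstant on some block $B$ of $\pi$. By (K1) the class $h_B$ vanishes on the fibre over $[x]$, and our class is a multiple of $h_B$. We thus have a map of sheaves
\[
\bigoplus_{|\pi|\ge2}A[\pi]_{\PP_\pi}\longrightarrow\cH,
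\]
where $A[\pi]_{\PP_\pi}$ is the constant sheaf on $\PP_\pi$ extended by zero. By (K2), its stalk at a point with level partition $\sigma$ is the map
\[
\bigoplus_{\pi\text{ refines }\sigma}A[\pi]\longrightarrow\bigotimes_{B\in\sigma}A(B),
\]
which is an isomorphism by induction.

The Leray spectral sequence of $p_S$ therefore has
\[
E_2^{i,*}=\bigoplus_{|\pi|\ge2}H^i(\PP_\pi,\FF_2)\otimes A[\pi]=\bigoplus_{|\pi|\ge i+2}h^i\cdot A[\pi].
\]
It is generated over $H^*(\PP(S),\FF_2)$ by elements of $E_2^{0,*}$ that come from $M(S)$, so all differentials vanish. The $i$-th term of the Leray filtration contains $h^iA(S)$, and we have just seen that it is spanned by multiples of $h^i$. So it equals $h^iA(S)$, and \eqref{gr} is bijective. It is a chain map because $\beta(h^ia)=h^i\beta a+ih^{i+1}a$.
\end{proof}

\subsection{The action of the Bockstein}
The following is a form of \cite[Theorem 5.7]{EHKR}.

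\begin{theorem}\label{bock}
The basic monomials form a basis of the cohomology of the complex $(A(S),\beta)$.
\end{theorem}

\begin{proof}
We use induction on $|S|$. The case $|S|=1$ is trivial, so let $|S|\ge2$. Throughout, $F$ runs over the basic forests on $S$.

\emph{Step 1: a free model.} Give the polynomial ring $\FF_2[h,v_\tau]$, with one variable $v_\tau$ for each triangle, the derivation $\beta h=h^2$, $\beta v_\tau=0$. Let $D$ be the free $\FF_2[h]$-submodule with basis $v_F=\prod_{\tau\in F}v_\tau$. It is a subcomplex, and $v_\tau\mapsto\nu_\tau$ gives a chain map $D\to A(S)$. The cohomology of $(\FF_2[h],\beta)$ is spanned by $1$, so the $v_F$ form a basis of $H(D)$. We must show that $D\to A(S)$ is a quasi-isomorphism.

Since subsets of basic forests are basic, the elements
\[
e_F=\prod_{\tau\in F}(h+v_\tau)
\]
form another $\FF_2[h]$-basis of $D$. Let $I\subset D$ be the submodule with basis $r_F=h^{c(F)-1}e_F$. By Lemma \ref{sw}, $I$ maps to zero in $A(S)$.

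\emph{Step 2: $I$ is an acyclic subcomplex.} We have $\beta e_F=h^2\sum_{\tau\in F}e_{F\setminus\tau}$. By \eqref{cF}, $c(F\setminus\tau)=c(F)+2$ and $c(F)\equiv|S|\pmod 2$. Hence
\[
\beta(h^jr_F)=(j+|S|-1)\,h^{j+1}r_F+h^j\sum_{\tau\in F}r_{F\setminus\tau}.
\]
So $I\cong J\otimes C(S)$, where $J$ is $\FF_2[h]$ with the differential $h^j\mapsto(j+|S|-1)h^{j+1}$. If $|S|$ is even, $J$ is acyclic. If $|S|$ is odd, $C(S)$ is acyclic by Lemma \ref{acyclic}. In both cases $D\to D/I$ is a quasi-isomorphism.

\emph{Step 3: $Q=D/I\to A(S)$ is a quasi-isomorphism.} Both sides have finite filtrations by powers of $h$, so it is enough to compare the graded pieces. We have $Q=\bigoplus_F\big(\FF_2[h]/h^{c(F)-1}\big)e_F$ and $e_F\equiv v_F$ modulo $h$. So $h^iQ/h^{i+1}Q$ has zero differential and has the basis $h^iv_F$, $c(F)\ge i+2$.

On the other side, if $T$ is a basic tree on a set $B$, then $\nu_T\in A[B]$. For $|B|\ge2$ this is Lemma \ref{sw} with $c(T)=1$. Consequently every basic monomial lies in the summand of Proposition \ref{leray} indexed by its partition into components. For $B\subsetneq S$, the induction hypothesis then shows that the basic trees on $B$ give a basis of $H(A[B])$. By the K\"unneth formula, if $|\pi|\ge2$, the $\nu_F$ with $\pi(F)=\pi$ form a basis of $H(A[\pi])$. By \eqref{gr}, the elements $h^i\nu_F$ with $c(F)\ge i+2$ form a basis of the cohomology of $h^iA(S)/h^{i+1}A(S)$. These are the images of the basis elements $h^iv_F$.
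\end{proof}

\begin{example}
For $|S|=5$, the complex $Q$ has the basis $1,h,h^2,h^3,e_\tau,he_\tau$, where $\tau$ runs over ten triangles. The nonzero differentials are $\beta h=\beta e_\tau=h^2$ and $\beta(he_\tau)=h^3$. The cohomology has Poincar\'e polynomial $1+10t+9t^2=P_6(t)$.
\end{example}

\section{Proof of the main results}

\subsection{An additive basis}

\begin{corollary}\label{basis}
The group $H^*(M_n,\ZZ)$ has no element of order $4$. The basic monomials form a basis of $H^*(M_n,\ZZ_2)$ modulo torsion, and a basis of $H^*(M_n,\QQ)$.
\end{corollary}

\begin{proof}
This is the usual Bockstein argument \cite[\S3.E]{Hat}. The cochain complex of a finite cell structure on $M_n$, with coefficients in $\ZZ_2$, is a direct sum of shifts of the complexes $\ZZ_2$ and $\ZZ_2\xrightarrow{2^r}\ZZ_2$. A two-term summand with $r\le1$ contributes nothing to the Bockstein cohomology. One with $r\ge2$ contributes a class in each of its two degrees, but every cocycle has zero component in its lower term. By Theorem \ref{bock}, the Bockstein cohomology is spanned by reductions of cocycles. So no summand has $r\ge2$.

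It follows that there is no element of order $4$, and that reduction identifies $(H^*(M_n,\ZZ_2)/\mathrm{torsion})\otimes\FF_2$ with the Bockstein cohomology. By Nakayama's lemma the basic monomials form a basis of the free $\ZZ_2$-module $H^*(M_n,\ZZ_2)/\mathrm{torsion}$. They are then a basis over $\QQ_2$, and therefore over $\QQ$.
\end{proof}

\subsection{The ring structure}

\begin{lemma}\label{rel}
Relations \eqref{om1}, \eqref{om2} and \eqref{om3} hold in $H^*(M_n,\QQ)$.
\end{lemma}

\begin{proof}
The first two involve five labels, so it suffices to check them on $M_5$. By Corollary \ref{basis}, $H^*(M_5,\QQ)$ has a basis consisting of $1$ and the four classes $\nu_\tau$. So $H^2(M_5,\QQ)=0$, which gives \eqref{om2}.

Name the five labels $i,j,k,l,m$ in any order. Let $Z_{ijk}\cong M_4$ be the circle of curves in which a node separates $i,j,k$ from $l,m$. On $Z_{ijk}$, the classes $\omega_{ijkl}$ and $\omega_{ijkm}$ restrict to the same generator. The classes whose indices include both $l$ and $m$ restrict to zero, because the corresponding forgetful maps are constant there. In particular the four circles $Z_\tau$, $\tau\subset\{1,2,3,4\}$, are dual up to sign to the basis $\nu_\tau$. The left side of \eqref{om1} restricts on $Z_{ijk}$ to $\omega_{ijkl}-\omega_{ijkm}=0$. Being alternating in its five indices, it vanishes on all these circles, and so it is zero.

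Finally, after relabeling so that $p=n$, relation \eqref{om3} follows from Lemma \ref{pent}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{two}]
By Lemma \ref{rel} there is a ring homomorphism
\[
f_n:\Lambda_n\to H^*(M_n,\ZZ)/\mathrm{torsion},\qquad\omega_{ijkl}\mapsto\omega_{ijkl}.
\]
The basic monomials span $\Lambda_n$ by Proposition \ref{span}, and their images are linearly independent by Corollary \ref{basis}. So they form a $\ZZ$-basis of $\Lambda_n$, and the Poincar\'e polynomial is $P_n(t)$ by Lemma \ref{count}. By Corollary \ref{basis} again, $f_n\otimes\QQ$ and $f_n\otimes\ZZ_2$ take a basis to a basis, and the torsion of $H^*(M_n,\ZZ_2)$ is killed by $2$.
\end{proof}

\section{Odd torsion}

The fibres of Kapranov's map and Lemma \ref{acyclic} also control the odd primes. As in \cite{R}, the local input is the effect of a real blow-up on cohomology away from $2$. We need it only for one point in a plane.

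\begin{theorem}\label{field}
If $\Bbbk$ is a field of characteristic different from $2$, the basic monomials form a basis of $H^*(M(S),\Bbbk)$.
\end{theorem}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being trivial. All coefficients are in $\Bbbk$. Let $X=X(S)$ be the total space of $L_S$, and let $q:X\to V=V(S)$ be the tautological map. It is proper. Its fibre over $0$ is $M(S)$, and its fibre over $x\ne0$ is $p_S^{-1}([x])$. Multiplication by $-1$ is an involution $\iota$ of $X$ and of $V$. Since $X/\iota\cong M(S)\times[0,\infty)$, we have $H_c^*(X)^\iota=0$. With $\cH^j=R^jq_*\Bbbk$ and $\cH=\bigoplus\cH^j$, the invariant part of the Leray spectral sequence reads
\begin{equation}\label{ss}
E_2^{i,j}=H^i_c(V,\cH^j)^\iota\ \Longrightarrow\ 0.
\end{equation}

\emph{The $E_2$ page.} For a basic forest $F$, write $V_F=V_{\pi(F)}$. By (K1), $\nu_F$ defines an invariant section of $\cH$ supported on $V_F$, that is, a map $\Bbbk_{V_F}\to\cH$. By (K2) and induction, the sum of these maps
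\[
\cH'=\bigoplus_{c(F)\ge2}\Bbbk_{V_F}\longrightarrow\cH
\]
is an isomorphism away from $0$. It is injective, since $\cH'$ has no nonzero sections supported at $0$. Thus the $\nu_F$ with $c(F)\ge2$ are linearly independent in $H^*(M(S))$. Let $N$ be the quotient of $H^*(M(S))$ by their span, so that $\cH/\cH'$ is the skyscraper sheaf $N$ at $0$, with $\iota$ acting trivially. It remains to show that the basic trees on $S$ give a basis of $N$.

The space $H_c^*(V_F)$ is a line in degree $\dim V_F=|S|-1-2|F|$, on which $\iota$ acts by $(-1)^{|S|-1}$. If $|S|$ is even, it follows that $E_2=E_2^{0,*}=N$. So $N=0$ by \eqref{ss}. There are no basic trees in this case, and we are done.

Let $|S|$ be odd. Choose generators $o_F\in H_c^*(V_F)$, and let $[F]\in E_2$ be the image of $o_F$ under $\Bbbk_{V_F}\to\cH$. All $V_F$ have even dimension. So $E_2^{0,*}=N$, and the $[F]$ with $c(F)\ge2$ form a basis of the other columns. For a tree $T$, the element $[T]$ is a nonzero scalar times the class of $\nu_T$ in $N$.

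\emph{The differential.} For a triangle $\tau$, the space $X(\tau)$ is an open M\"obius band, so $H_c^*(X(\tau))=0$. The $E_2$ page for $X(\tau)\to V(\tau)$ consists of $\Bbbk\nu_\tau$ and $H_c^2(V(\tau))$. Hence $o_\tau:=d_2\nu_\tau$ generates $H_c^2(V(\tau))$.

For a basic forest $F$, the restriction map $V\to\prod_{\tau\in F}V(\tau)$ has kernel $V_F$, and it is onto by \eqref{cF}. A splitting gives $V\cong V_F\times\prod_\tau V(\tau)$. Normalize the $o_F$ so that $o_F\times\prod_\tau o_\tau=o_\emptyset$, a condition that does not depend on the splitting. By (K1), $q$ factors through the product map
\[
V_F\times\prod_{\tau\in F}X(\tau)\longrightarrow V_F\times\prod_{\tau\in F}V(\tau)\cong V.
\]
For $G\subset F$, the class $[G]$ is the pullback of the class $o_F\times\prod_{\tau\in F\setminus G}o_\tau\times\nu_G$ in the spectral sequence of this product map. The Leibniz rule now gives $d_2[F]=[\partial F]$. So $F\mapsto[F]$ is a chain map $C(S)\otimes\Bbbk\to(E_2,d_2)$.

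\emph{Conclusion.} This chain map is bijective in the columns $i>0$, and its source is acyclic by Lemma \ref{acyclic}. So $E_3$ vanishes in those columns. Hence $E_3=E_\infty$, which is zero by \eqref{ss}. Both complexes are therefore acyclic, and in each of them column $0$ maps isomorphically onto the cycles of column $2$. So the chain map is bijective in column $0$ as well, which says that the basic trees give a basis of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
By Theorem \ref{field}, the Betti numbers of $M_n$ over $\FF_\ell$ and over $\QQ$ agree for each odd prime $\ell$. So there is no odd torsion, and by Corollary \ref{basis} all torsion is killed by $2$. The map $f_n$ between free abelian groups of finite rank is an isomorphism modulo each odd prime by Theorem \ref{field}, and modulo $2$ by Theorem \ref{two}. Hence it is an isomorphism.
\end{proof}

\begin{remark}
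Theorem \ref{field} for $\Bbbk=\QQ$ can replace Corollary \ref{basis} in the proof of Theorem \ref{main}. This gives a second proof of the main theorem, which makes no use of cohomology modulo $2$.
\end{remark}

\end{document}
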